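\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\nn}{\mathbf n}
\newcommand{\tg}{\mathbf t}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title[Fractional logarithms for substitution tilings]{Fractional logarithms in the convergence to frequency for substitution tilings of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

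\begin{abstract}
In a primitive substitution tiling of the plane, divide the deviation of a tile count in a Jordan domain by the number of tiles that its boundary meets. Let $K(L)$ be the largest such ratio among curves meeting at most $L$ tiles. We find the exact order of $K(L)$ except in the critical case, where it is governed by an eigenvalue whose modulus is the dilation factor. For that case we prove a gap theorem: if the tiles have finitely many orientations, then either $K$ is bounded or $K(L)\ge c(\ln L/\ln\ln L)^{2/3}$. The exponent $2/3$ is optimal. For arbitrary orientations we obtain the lower bound $c\sqrt{\ln L}$. We also give a substitution of squares for which $K(L)\asymp\ln L/\ln\ln L$.
\end{abstract}
\maketitle

\section{Introduction}

A finite sample of a crystal contains each kind of atom in the right proportion, up to an error of the size of its surface. For a quasicrystal this can fail, and one would like to know by how much. As a model, take a tiling of the plane produced by a primitive substitution on tiles $p_1,\dots,p_n$, with dilation factor $\lambda$ and matrix $M$. Let $\Gamma$ be a Jordan curve that meets $\Ll(\Gamma)$ tiles and bounds a closed disk $\Delta$. Suppose that $\Delta$ contains $\Nn(\Delta)$ tiles, of which $\Nn(\Delta,p_i)$ are copies of $p_i$. If $\nu_i$ is the frequency of $p_i$, the crystalline estimate is
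\[
(*)\qquad |\Nn(\Delta,p_i)-\nu_i\Nn(\Delta)|\le K\,\Ll(\Gamma).
\]
Let $K(L)$ be the best constant in $(*)$ for curves with $\Ll(\Gamma)\le L$. There are two problems:
\begin{enumerate}
\item how fast can $K(L)$ grow?
\item if it is unbounded, how slowly can it grow?
\end{enumerate}

Let $r(M)$ be the second largest modulus of an eigenvalue of $M$. Aliste-Prieto, Coronel and Gambaudo \cite{ACG} proved that $K(L)=O(1)$ if $r(M)<\lambda$, and that $K(L)=O(\ln L)$ if $r(M)=\lambda$ and the eigenvalues of this modulus are semi-simple. By a theorem of Laczkovich \cite{Lac}, estimates like $(*)$ decide whether a point set is a bounded displacement of a lattice. In that context, Solomon \cite{Sol} located the threshold eigenvalue in every dimension for tiles that are bi-Lipschitz to balls, and gave cases of failure at the threshold. Bufetov and Solomyak \cite{BS} bounded the deviation in dilates of a Lipschitz domain for every spectrum, and found its asymptotics above the threshold. Cohomological treatments are given in \cite{Sad,ST,KS}. At the threshold the matrix does not decide: Frettl\"oh, Smilansky and Solomon \cite{FSS} gave two rules with the same matrix, one periodic and one for which the logarithm is needed. See \cite{SS} for a recent survey.

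These examples suggest that in the semi-simple critical case $K(L)$ is either bounded or of order $\ln L$. So does dimension one, where only integer powers of the logarithm occur \cite{Ada}. We show that this alternative is false in the plane, and we find the exponent that replaces it. If the tiles have finitely many orientations and $(*)$ fails, then
\[
(**)\qquad K(L)\ge c\Big(\frac{\ln L}{\ln\ln L}\Big)^{2/3}\quad\text{for all large }L,
\]
and $2/3$ cannot be replaced by any larger number. This is part of a two-sided estimate that covers all spectra and all Jordan blocks. As in \cite{ACG}, tile boundaries may be fractal and finite local complexity is not assumed. For tilings with infinitely many orientations we obtain only the exponent $1/2$.

Precise statements are in the next section. Several ideas in the proofs come from earlier work. The distributions of Subsection \ref{sec:dist} extend the finitely additive measures of \cite{BS} to critical eigenvalues. The passage to bounded vector fields is as in \cite{SoT}. Powers $1/2$ and $3/4$ of the logarithm are familiar from random matching \cite{AKT,LS}, and our exponent $1/2$ comes from the same orthogonality of scales. Averages along segments are bounded below by Fourier analysis as in \cite{Kol}, and the counting of caps in Subsection \ref{sec:convex} is in the spirit of \cite{BL}. The examples use a decomposition theorem of Jones \cite{Jon}.

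\section{Definitions and Main result}

\subsection{Definitions}
Let $\Ee$ be a group of isometries of $\R^2$ containing the translations. Let $p_1,\dots,p_n$ be closed topological disks, possibly distinguished only by color, and let $\lambda>1$. For $l\in\Z$, an \emph{$l$-tile of type $i$} is a set $g(\lambda^lp_i)$ together with the isometry $g\in\Ee$ that places it. Its \emph{orientation} is the linear part of $g$. A \emph{tile} is a $0$-tile.

A \emph{substitution rule} $\Ss$ consists of a tiling $\Ss_j$ of each $\lambda p_j$ by tiles. It subdivides every $l$-tile into $(l-1)$-tiles. An $l$-tile with $l\ge0$, subdivided down to tiles, is a \emph{supertile}. The entry $m_{ij}$ of the matrix $M$ is the number of tiles of type $i$ in $\Ss_j$, and $M$ is always assumed primitive. A tiling of $\R^2$ is \emph{legal} if each of its finite patches is part of a supertile. By primitivity, a legal tiling contains a copy of every supertile. We say that $\Ss$ has \emph{finitely many orientations} if the tiles of a legal tiling take finitely many orientations. This covers all self-similar tilings in the sense of \cite{BS}, where the expansion may include a rotation.

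A \emph{weight} is a vector $f\in\R^n$. We write $f(t)=f(i)$ when $t$ has type $i$, and $f(\Delta)$ for the sum of $f(t)$ over the tiles $t\subseteq\Delta$ of a legal tiling. Put
\[
K_f(L)=\sup\Big\{\frac{|f(\Delta)|}{\Ll(\Gamma)}\ \Big|\ \Gamma=\partial\Delta\text{ a Jordan curve},\ \Ll(\Gamma)\le L\Big\}.
\]
This is non-decreasing in $L$ and does not depend on the legal tiling. The left side of $(*)$ is $|f_i(\Delta)|$ for the weight $f_i(j)=\delta_{ij}-\nu_i$.

Let $T$ be the transpose of $M$, so that $T^lf$ lists the weights of the supertiles of level $l$. Write $\R^n=E^-\oplus E^+$, where $E^-$ and $E^+$ are the spectral subspaces of $T$ for the eigenvalues of modulus $<\lambda$ and $\ge\lambda$. Finally, let
\[
\B=\{f\mid K_f\text{ is bounded}\},\qquad [f]=\operatorname{dist}(f,\B).
\]
Positive constants $c,C$ may depend on $\Ss$ and $f$ unless they are called absolute, and $a\asymp b$ means $cb\le a\le Cb$.

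\subsection{Main result}

\begin{teo}\label{main}
Let $\Ss$ be a primitive substitution rule with dilation factor $\lambda$. The subspace $\B$ is $T$-invariant and contains $E^-$. Hence, for each $f\notin\B$, there are $\rho\ge\lambda$ and an integer $k\ge1$ with $[T^lf]\asymp l^{k-1}\rho^l$ for $l\ge1$. The following hold for all large $L$.
\begin{enumerate}[(i)]
\item If $\rho>\lambda$, then $K_f(L)\asymp L^{\log_\lambda\rho-1}(\ln L)^{k-1}$.
\item If $\rho=\lambda$, then $c(\ln L)^{k-1/2}\le K_f(L)\le C(\ln L)^k$.
\item If $\rho=\lambda$ and $\Ss$ has finitely many orientations, then
\[
K_f(L)\ge c\,(\ln L)^{k-1}\Big(\frac{\ln L}{\ln\ln L}\Big)^{2/3}.
\]
\end{enumerate}
\end{teo}

For $k=1$, the upper bound in (ii) is attained by the example in \cite[Section 4]{FSS}. The next theorem shows that the exponent in (iii) is optimal too, and that intermediate growth already occurs for translates of squares.

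\begin{teo}\label{sharp}
There are primitive rules as follows. Each has finitely many orientations, and its non-zero eigenvalues are $\lambda^2$ and $\lambda$, both simple.
\begin{enumerate}[(i)]
\item For every $\varepsilon>0$, a rule on two tiles such that $K_{f_1}$ is unbounded and $K_{f_1}(L)\le(\ln L)^{2/3+\varepsilon}$ for arbitrarily large values of $L$.
\item A rule on eight colored squares, with $\lambda=2$ and $\Ee$ the translation group, such that $K_{f_1}(L)\asymp\ln L/\ln\ln L$ for large $L$.
\end{enumerate}
\end{teo}

\begin{remark}
The weight $f_i$ has no component along the Perron eigenvector of $T$. So $f_i\in\B$ if $r(M)<\lambda$, and in the semi-simple critical case either $f_i\in\B$ or $(\rho,k)=(\lambda,1)$. Thus Theorem \ref{main} contains the main theorem of \cite{ACG} for legal tilings. That paper also admits tilings in which infinite supertiles meet illegally. Our lower bounds hold for those too, since they contain all supertiles, but the only upper bound we claim for them is \eqref{eq:hier}.
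\end{remark}

\begin{remark}
If the tiles have rectifiable boundaries, testing on supertiles shows that $T|_\B$ has no eigenvalue of modulus $>\lambda$. The exponents in (i) are then those of $\|T^lf\|$, and (i) is essentially known from \cite{Sol,BS}. The main new assertions are the lower bounds in (ii) and (iii), and Theorem \ref{sharp}.
\end{remark}

\begin{remark}
We do not know whether the factor $\ln\ln L$ in (iii) is needed, or whether (iii) holds for infinitely many orientations. The examples in Theorem \ref{sharp}(i) have an irrational rotation in their expansion, so a larger exponent is not excluded when $\Ee$ is the translation group.
\end{remark}

\section{The tools}

\subsection{Hierarchical sequences and limit distributions}\label{sec:dist}
Tile boundaries have zero area. Indeed, an $l$-tile contains $\asymp\lambda^{2l}$ tiles, so the Perron eigenvalue is $\lambda^2$. Pairing with the Perron vector shows that the inequalities $\sum_im_{ij}|\inte p_i|\le\lambda^2|\inte p_j|$ are equalities. The same holds for iterates of $\Ss$, and every type occurs in the interior of a supertile.

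Mark an interior point in each $p_i$, and let $c(t)$ be the corresponding point of an $l$-tile $t$. Let $\Tt$ be a legal tiling and $\Tt^{-j}$ its $j$-th subdivision. Since $T$ is invertible on $E^+$, we can define
\[
\Phi^j_f=\sum_{t\in\Tt^{-j}}(T^{-j}f)(t)\,\delta_{c(t)}\qquad(f\in E^+,\ j\ge0).
\]

\begin{lem}\label{lem:dist}
The measures $\Phi_f^j$ converge to a distribution $\Phi_f=\Phi_f^0+\dv W_f$, where $|\langle W_f,\Psi\rangle|\le C\|f\|\,\|\Psi\|_{C^1}$ for every smooth vector field $\Psi$ supported in a ball of radius $1$. Here $C$ depends only on $\Ss$.
\end{lem}

\begin{proof}
Assume $\|f\|=1$, so that $\|T^{-j-1}f\|\le C(j+1)^n\lambda^{-j}$. Let $s$ run over the children of $t$, and put
\[
X_j(\Psi)=\sum_{t\in\Tt^{-j}}\sum_{s}(T^{-j-1}f)(s)\int_{[c(t),c(s)]}\Psi\cdot dx .
\]
Then $\langle\Phi_f^{j+1}-\Phi_f^j,\psi\rangle=X_j(\nabla\psi)$. Let $Y_j$ be the vector field equal on each $t\in\Tt^{-j}$ to $|t|^{-1}\sum_s(T^{-j-1}f)(s)(c(s)-c(t))$. We have $|Y_j|\le C(j+1)^n$ and
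\[
\Big|X_j(\Psi)-\int Y_j\cdot\Psi\Big|\le C(j+1)^n\lambda^{-j}\|\Psi\|_{C^1}.
\]

To $y\in(\mathbb C^2)^n$ associate the field whose value on $t$ is $O_ty(t)$, where $O_t$ is the orientation of $t$ and $y(t)$ is the component of $y$ indexed by its type. The field $Y_j$ has this form. Averaging such a field over the tiles of the next level replaces $y$ by $Py$, where
\[
(Py)(i)=\sum_{t\in\Ss_i}\frac{|t|}{|\lambda p_i|}\,O_ty(t).
\]
The operator $P$ does not increase $\max_i|y(i)|$. Hence $y=y'+y''$, where $y'$ is a sum of eigenvectors with unimodular eigenvalues, and $\|P^ly''\|\le C\kappa_0^l\|y\|$ for some $\kappa_0<1$.

Suppose $Py=\zeta y$ with $|\zeta|=1$. If $|y(i)|$ is maximal, strict convexity gives $O_ty(t)=\zeta y(i)$ for all $t\in\Ss_i$. By primitivity this then holds for every $i$. The associated field is therefore constant on each tile of any higher level, and so on the plane, because $\Tt$ is legal.

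It follows that there is a constant vector $v_j$ such that $Y_j-v_j$ is bounded by $C(j+1)^n$ and has mean at most $C(j+1)^n\kappa_0^{j/2}$ on each tile of $\Tt^{-\lfloor j/2\rfloor}$. On such a tile, $\Psi$ oscillates by at most $C\lambda^{-j/2}\|\Psi\|_{C^1}$. So $|X_j(\Psi)-\int v_j\cdot\Psi|\le C\kappa_1^j\|\Psi\|_{C^1}$ for some $\kappa_1<1$. Constant fields have no divergence, and we may take $W_f=\sum_j(v_j-X_j)$.
\end{proof}

Set $\Phi_f=0$ for $f\in E^-$, extend linearly, and let $\B_0=\{f\mid\Phi_f=0\}$. In the interior of a supertile, $\Phi_f$ is determined by that supertile, so $\B_0$ does not depend on $\Tt$. Moreover, $\Phi_{Tf}$ on an $l$-tile is a rescaled copy of $\Phi_f$ on an $(l+1)$-tile, so $\B_0$ is $T$-invariant. We will prove that $\B_0=\B$. Until then, $[f]$ denotes the distance to $\B_0$, and $\rho,k$ are defined accordingly.

Replacing $\Ss$ by an iterate changes none of $K_f$, $\B_0$, $k$ and $\log_\lambda\rho$. We may therefore work with the following tiling.

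\begin{lem}\label{lem:rep}
After replacing $\Ss$ by an iterate, there are a legal tiling $\Tt$ and a linear similarity $\varphi$ of ratio $\lambda$ such that $\Tt^l:=\varphi^l\Tt$ subdivides into $\Tt^{l-1}$ for all $l\in\Z$. For $R\ge1$, every ball of radius $CR$ contains $g(B(0,R))$ for some isometry $g$ such that $\Phi_f\circ g=\Phi_f$ on $B(0,R)$ for all $f$. If $\Ss$ has finitely many orientations, $g$ can be chosen to be a translation.
\end{lem}

\begin{proof}
Pass to an iterate for which a $1$-tile of type $1$ contains a tile $t_0$ of type $1$ in its interior. Let $\varphi$ be the similarity taking $t_0$ to that $1$-tile and respecting their placements. Its fixed point lies in $\inte t_0$, and we move it to the origin. The increasing supertiles $\varphi^lt_0$ form $\Tt$.

Choose $l$ with $B(0,R)\subset\inte\varphi^lt_0$ and $\lambda^l\le CR$. By primitivity, every ball of radius $CR$ contains a tile of $\Tt^l$ of type $1$, which provides $g$.

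Suppose that the tiles of $\Tt$ fall into finitely many translation classes. For some $l_0$, all of them occur in $\varphi^{l_0}t_0$. Any tile of $\Tt^{l_0}$ of type $1$ is an isometric copy of this supertile. It thus contains equally many classes, hence all of them, and in particular a translate of $t_0$. Applying $\varphi^l$, we find a translate of $\varphi^lt_0$ in every tile of $\Tt^{l+l_0}$ of type $1$.
\end{proof}

We recall the estimate behind \cite{ACG}. Group the tiles inside $\Delta$ into maximal supertiles of the sequence $(\Tt^l)$. By \cite[Lemma 3.3 and Proposition 3.5]{ACG}, only levels with $\lambda^l\le C\Ll(\Gamma)$ occur, and level $l$ occurs at most $C\lambda^{-l}\Ll(\Gamma)$ times. Thus
\begin{equation}\label{eq:hier}
|f(\Delta)|\le C\Ll(\Gamma)\sum_{1\le\lambda^l\le C\Ll(\Gamma)}\lambda^{-l}\|T^lf\| .
\end{equation}
In particular, $E^-\subseteq\B$.

For a function $\psi$ on $\R^2$, write $\psi_l(x)=\lambda^{-2l}\psi(\lambda^{-l}x)$. Fix a smooth, radial, radially non-increasing $\eta\ge0$ of integral $1$, supported in the unit ball. The $\Phi_f$ form a finite-dimensional space, so we can take $\eta$ so concentrated that $\Phi_f*\eta=0$ only when $\Phi_f=0$. Put
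\[
a_l=\lambda^{-l}[T^lf].
\]
The definition of $\Phi_f$ gives $\Phi_{Tf}=\lambda^2\Phi_f\circ\varphi$. With Lemma \ref{lem:dist}, this yields
\begin{equation}\label{eq:scale}
\|\Phi_f*\psi_l\|_\infty\le C_\psi\lambda^{-l}a_l\qquad(\psi\in C_c^\infty,\ l\ge0).
\end{equation}

\begin{lem}\label{lem:G}
There is $\varepsilon_0\in(0,1)$ with the following property. Let $f\notin\B_0$ and $l\ge0$, let $\omega$ be a probability measure on $B(0,\varepsilon_0\lambda^l)$, and put
$G(x)=\lambda^la_l^{-1}(\Phi_f*\omega*\eta_l)(\lambda^lx)$. Then, with constants independent of $l$ and $\omega$:
\begin{enumerate}[(a)]
\item $|G|+|\nabla G|\le C$;
\item the mean of $G^2$ on any ball of radius at least $C$ is at least $c$;
\item if $\Ss$ has finitely many orientations and $R\ge1$, every ball of radius $CR$ contains a ball $B(z,R)$ such that $G(z+\cdot)=G$ on $B(0,R)$.
\end{enumerate}
\end{lem}

\begin{proof}
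Up to an orthogonal change of variable, $G=\Phi_h*\omega'*\eta$, where $[h]=1$ and $\omega'$ is carried by $B(0,\varepsilon_0)$. So (a) and (c) follow from Lemmas \ref{lem:dist} and \ref{lem:rep}. By finite dimensionality, there is $R_0$ such that $\|\Phi_h*\eta\|_{L^2(B(0,R_0))}\ge c$ whenever $[h]=1$. Since $\eta$ is radial, Lemma \ref{lem:rep} gives the same bound on every ball of a fixed larger radius. Packing such balls proves (b) for $\Phi_h*\eta$. Convolution with $\omega'$ changes this function by at most $C\varepsilon_0$.
\end{proof}

\subsection{Jordan curves and vector fields}
Let $F=\Phi_f*\eta$, a bounded smooth function. Let $A(R)$ be the least constant such that $|\int Fu|\le A(R)\int|\nabla u|$ for all smooth $u$ supported in a ball of radius $R$.

\begin{lem}\label{lem:dual}
For every Jordan curve $\Gamma=\partial\Delta$ and all $L,R\ge1$:
\begin{enumerate}[(a)]
\item $|f(\Delta)-\int_\Delta F|\le C\Ll(\Gamma)$;
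\item $K_f(L)\le C(1+A(CL))$ and $A(R)\le C(1+K_f(CR^2))$;
\item on $B(0,R)$ there is a measurable field $V$ with $|V|\le A(R)$ and $\dv V=F$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:hier} we may assume $f\in E^+$. Let $u=1_\Delta*\eta$. Both $u$ and $u*\eta$ agree with $1_\Delta$ outside the $2$-neighborhood of $\Gamma$, which meets $O(\Ll(\Gamma))$ tiles. So $\int|\nabla u|\le C\Ll(\Gamma)$. Up to errors $O(\Ll(\Gamma))$, we can replace $\int_\Delta F$ by $\int Fu$, and $f(\Delta)$ by
\[
\langle\Phi_f^0,u*\eta\rangle=\int Fu+\int(W_f*\eta)\cdot\nabla u .
\]
Since $W_f*\eta$ is bounded, (a) follows. So does the first inequality in (b), because $\operatorname{diam}\Gamma\le C\Ll(\Gamma)$.

Let $\Gamma$ be a smooth Jordan curve of length $|\Gamma|$ in a ball of radius $R$. If $|\Gamma|\le1$, then $|\int_\Delta F|\le C|\Gamma|^2$. Otherwise $\Ll(\Gamma)\le C\min(|\Gamma|,R^2)$ and we use (a). In both cases
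\[
\Big|\int_\Delta F\Big|\le C(1+K_f(CR^2))\,|\Gamma| .
\]
Now let $u$ be smooth and supported in that ball. For almost every $s>0$, the set $\{\pm u>s\}$ is bounded by finitely many disjoint smooth Jordan curves, and its indicator is a signed sum of the indicators of the corresponding disks. Integrating in $s$, the coarea formula gives the second inequality in (b).

For (c), extend the functional $\nabla u\mapsto-\int Fu$ to $L^1(B(0,R);\R^2)$ by the Hahn--Banach theorem.
\end{proof}

\subsection{Nested convex sets}\label{sec:convex}
The exponent $2/3$ comes from the next proposition. For an angle $\theta$, write $\nn=(\cos\theta,\sin\theta)$ and $\tg=(-\sin\theta,\cos\theta)$. A compact convex set $Q$ has support function $h(\theta)=\max_{v\in Q}v\cdot\nn$. We say that $Q$ is \emph{$\delta$-round at $\theta$} if there is $p\in Q$ such that every point of $Q$ has the form
\begin{equation}\label{eq:round}
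p+w\tg-D\nn,\qquad D\ge0,\quad |w|\le21\,\delta^{-1}(\sqrt D+D).
\end{equation}

\begin{prop}\label{prop:convex}
Let $A\ge1$ and $0<\alpha\le1$. Let $Q_0\supseteq\dots\supseteq Q_N$ be non-empty compact convex subsets of the closed ball $B(0,A)$, with support functions $h_i$. Suppose that for each $i<N$ there is a probability measure $\sigma_i$ on the circle such that
\[
h_i(\theta)-h_{i+1}(\theta)\ge\alpha\,\sigma_i([\theta-\delta,\theta+\delta])
\]
whenever $(7A)^{-1}\le\delta\le1$ and $Q_i$ is $\delta$-round at $\theta$. Then $N\le CA^{3/2}/\alpha$, with $C$ absolute.
\end{prop}

\begin{proof}
Let $\mm_i=h_i+h_i''$ be the length measure of $Q_i$. It assigns to a set of angles the length of the part of $\partial Q_i$ with those outer normals, and its mass is at most $2\pi A$. Define $g_i=\min(1,h_i-h_{i+1})$ and
\[
\delta_i(\theta)=\max\{\delta\le A^{-1/2}\mid\delta\,\mm_i((\theta-\delta,\theta+\delta))\le1\}.
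\]
The function $\delta_i$ is $1$-Lipschitz and at least $(7A)^{-1}$. We estimate $\sum_i\int g_i/\delta_i$ from both sides.

\emph{Lower bound.} Fix $i$ and drop it from the notation. Call $\theta$ \emph{good} if
\[
\mm([\theta-s,\theta+s])\le25s/\delta(\theta)^2\qquad\text{for }0<s\le\delta(\theta)/4 .
\]
Let $\theta$ be good, let $\delta=\delta(\theta)$, and let $p$ be the support point of $Q$ in direction $\theta$. For $|s|\le\delta/4$,
\[
h(\theta+s)-p\cdot\nn(\theta+s)=\int_\theta^{\theta+s}\sin(\theta+s-\theta')\,d\mm(\theta')\le25s^2/\delta^2 .
\]
A point $p+w\tg-D\nn$ of $Q$ therefore satisfies $|w|s/2\le D+25s^2/\delta^2$ for $0<s\le\delta/4$. Take $s=\frac\delta4\min(1,\sqrt D)$, or let $s\to0$ if $D=0$. This gives \eqref{eq:round}, so $Q$ is $\delta(\theta)$-round at every good $\theta$.

Fix an angle $\theta_0$, and let $d=\delta(\theta_0)$ and $I=[\theta_0-d/4,\theta_0+d/4]$. On $I$ we have $3d/4\le\delta\le5d/4$. The restriction of $\mm$ to $(\theta_0-d,\theta_0+d)$ has mass at most $1/d$, and its maximal function exceeds $8/d^2$ at each point of $I$ that is not good. By the weak maximal inequality, which holds with constant $2$, these points have measure at most $d/4$. So the good points of $I$ have measure at least $d/4$, and each satisfies $|\theta-\theta_0|\le\delta(\theta)$. The hypothesis and Fubini's theorem give
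\begin{equation}\label{eq:low}
\int\frac{g}{\delta}\,d\theta\ge\alpha\int d\sigma(\theta_0)\int_{\theta\text{ good},\ |\theta-\theta_0|\le\delta(\theta)}\frac{d\theta}{\delta(\theta)}\ge\frac\alpha5 .
\end{equation}

\emph{Upper bound.} We claim that, for $0<\varepsilon\le A^{-1/2}$,
\begin{equation}\label{eq:flat}
\sum_i\int_{\{\delta_i<\varepsilon\}}g_i\,d\theta\le CA^2\varepsilon^2 .
\end{equation}
Consider only pairs $(i,\theta)$ with $\delta_i(\theta)<\varepsilon$. For such a pair, $\partial Q_i$ contains an arc of length $1/\varepsilon$ that passes through a support point in direction $\theta$ and has all its normals within $\varepsilon$ of $\theta$. This arc lies in the cap $\{v\in Q_i\mid v\cdot\nn\ge h_i(\theta)-1\}$. Let $a$ and $b$ minimize and maximize $v\cdot\tg$ on the cap. Then $(b-a)\cdot\tg\ge1/(2\varepsilon)$ and $|(b-a)\cdot\nn|\le1$.

Let $\Pi_i(\theta)$ be the rectangle of points $x$ such that $x\cdot\tg$ lies in the middle third of $[a\cdot\tg,b\cdot\tg]$ and $h_i(\theta)-g_i(\theta)<x\cdot\nn\le h_i(\theta)$. Its area is at least $g_i(\theta)/(6\varepsilon)$. For fixed $\theta$ these rectangles are disjoint. Each $x\in\Pi_i(\theta)$ is within distance $1$ of a point $y$ in the middle third of $[a,b]$, so $|x|\le A+1$ and $y\pm(b-a)/3\in Q_i$.

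Suppose that $x$ also lies in $\Pi_{i'}(\theta')$, with $i'\le i$. Then $y\cdot\nn(\theta')\ge h_{i'}(\theta')-2$. Since $Q_i\subseteq Q_{i'}$, we get $|(b-a)\cdot\nn(\theta')|\le6$, and hence $|\sin(\theta-\theta')|\le14\varepsilon$. Thus, for a given $x$, the angles $\theta$ for which $x$ lies in one of the rectangles form a set of measure $O(\varepsilon)$. Integrating over $x$ gives $\sum_i\int|\Pi_i(\theta)|\,d\theta\le CA^2\varepsilon$, which proves \eqref{eq:flat}.

We also have $\sum_ig_i\le2A$. Use this where $\delta_i=A^{-1/2}$, and use \eqref{eq:flat} with $\varepsilon=2^{-s}A^{-1/2}$, $s\ge0$, where $\varepsilon/2\le\delta_i<\varepsilon$. We obtain $\sum_i\int g_i/\delta_i\le CA^{3/2}$. Comparison with \eqref{eq:low} ends the proof.
\end{proof}

\section{Proof of the main result}

Lemma \ref{lem:dual}(a) shows that $\B_0\subseteq\B$. We prove (i)--(iii) for $f\notin\B_0$. The lower bounds then show that $f\notin\B$, so that $\B=\B_0$, which gives the first assertion of Theorem \ref{main}. Recall that $a_l\asymp l^{k-1}(\rho/\lambda)^l$.

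\emph{The upper bounds.} The function $\eta-\eta_1$ has integral zero, so it equals $\dv\psi$ for a smooth, compactly supported field $\psi$. Hence
\[
F=\dv\sum_{l=0}^{m-1}\lambda^l\,\Phi_f*\psi_l+\Phi_f*\eta_m .
\]
If $u$ is supported in a ball of radius $\lambda^m$, then $\int|u|\le C\lambda^m\int|\nabla u|$. So \eqref{eq:scale} gives
\begin{equation}\label{eq:upper}
A(\lambda^m)\le C\sum_{l=0}^ma_l .
\end{equation}
With Lemma \ref{lem:dual}(b), this proves the upper bounds in (i) and (ii).

\emph{The lower bound in (i).} For large $m$, Lemma \ref{lem:G}(b) with $\omega=\eta$ gives a point where $|F*\eta_m|\ge c\lambda^{-m}a_m$. The function $\eta_m$ is a superposition of indicators of round disks of radius at most $\lambda^m$, with total weight $\eta_m(0)\le C\lambda^{-2m}$. So some disk $\Delta$ of radius at most $\lambda^m$ has $|\int_\Delta F|\ge c\lambda^ma_m$. By Lemma \ref{lem:dual}(a), $K_f(C\lambda^m)\ge ca_m-C$, as required.

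\emph{The lower bound in (ii).} From now on $\rho=\lambda$ and $m$ is large. Take $V$ from Lemma \ref{lem:dual}(c) on $B(0,2\lambda^m)$, and extend it by zero. For $l\le m$ we have $F*\eta_l=\dv(V*\eta_l)$ on $B(0,\lambda^m)$. Since $\sum_l|\lambda^l\xi|^2|\widehat\eta(\lambda^l\xi)|^2$ is bounded, Plancherel's theorem gives
\[
\sum_{l=0}^m\lambda^{2l}\int_{B(0,\lambda^m)}|F*\eta_l|^2\le C\int|V|^2\le C\lambda^{2m}A(2\lambda^m)^2 .
\]
By Lemma \ref{lem:G}(b), each term with $C\le l\le m-C$ is at least $c\lambda^{2m}a_l^2$. Thus $A(2\lambda^m)\ge cm^{k-1/2}$, and Lemma \ref{lem:dual}(b) completes (ii).

\emph{Proof of (iii).} The idea is to average $V$ at larger and larger scales. The convex hull of its values shrinks at each step, and the equation $\dv V=F$ forces it to shrink as in Proposition \ref{prop:convex}.

Put $A=1+m^{1-k}A(2\lambda^m)$. By \eqref{eq:upper}, $A\le Cm$. Let $J=\lceil2\log_\lambda m\rceil$ and $l_i=\lceil m/2\rceil+iJ$, and let $N$ be the largest integer with $l_N\le m-J$. Then $N\asymp m/\ln m$. For $0\le i\le N$, define
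\[
V_i=m^{1-k}\,V*\eta_{l_0}*\dots*\eta_{l_i}.
\]
Let $B_i$ be the closed ball about $0$ of radius $2\lambda^m-\lambda^{l_0}-\dots-\lambda^{l_i}$, and let $Q_i$ be the convex hull of $V_i(B_i)$. Then $B(0,A)\supseteq Q_0\supseteq\dots\supseteq Q_N\neq\emptyset$.

Fix $i<N$ and put $U(x)=V_i(\lambda^{l_i}x)$. On $\lambda^{-l_i}B_i$ we have $U\in Q_i$ and $\dv U=G$, where
\[
G(x)=m^{1-k}\lambda^{l_i}(F*\eta_{l_0}*\dots*\eta_{l_i})(\lambda^{l_i}x).
\]
Since $a_{l_i}\asymp m^{k-1}$, this function has properties (a)--(c) of Lemma \ref{lem:G}. The kernel $\eta_J$ is at least $c\lambda^{-2J}$ on a ball of radius $c\lambda^J$. Choose $R\asymp\lambda^J\asymp m^2$ so small that (c) applies to balls of that radius.

Let $\chi$ be a smooth cutoff supported in the open ball $B(0,R)$, equal to $1$ on $B(0,R/2)$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/R$. By (a) and (b), $\|\chi G\|_2^2\ge cR^2$ and $\|\nabla(\chi G)\|_2^2\le CR^2$. So there is a constant $C_1\ge1$ such that
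\begin{equation}\label{eq:mass}
\int_{|\xi|\le C_1}|\widehat{\chi G}(\xi)|^2\,d\xi\ge cR^2 .
\end{equation}
Let $\sigma_i$ be the distribution of $\arg\xi$ under the normalized measure $|\widehat{\chi G}|^2d\xi$ on $\{|\xi|\le C_1\}$.

Suppose that $Q_i$ is $\delta$-round at $\theta$, with $(7A)^{-1}\le\delta\le1$, and set $g=h_i(\theta)-h_{i+1}(\theta)$. Write $U=p+w\tg-D\nn$ as in \eqref{eq:round}, so that $D=h_i(\theta)-U\cdot\nn$. Let $x_0$ maximize $V_{i+1}\cdot\nn$ on $B_{i+1}$. Then $(D*\eta_J)(\lambda^{-l_i}x_0)=g$, and this average involves only points of $\lambda^{-l_i}B_i$, where $D\ge0$. By the choice of $R$, there is a ball $B(z,R)\subseteq\lambda^{-l_i}B_i$ on which $G$ is a translate of $G|_{B(0,R)}$ and
\begin{equation}\label{eq:depth}
\int_{B(z,R)}D\le CR^2g .
\end{equation}
Translating $U$, we may assume $z=0$.

Let $\ell=1/(C_1\delta)$, so that $\ell\le7A\le R$. Let $\kappa$ be the uniform probability measure on the segment $[-\ell/2,\ell/2]\tg$. Put
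\[
S=(\chi G)*\kappa,\qquad u=\chi\cdot(S*\kappa).
\]
Then $\int Gu=\|S\|_2^2$ and $|\partial_\nn u|\le C$. Since $\partial_\tg(S*\kappa)=\ell^{-1}\big(S(\cdot+\ell\tg/2)-S(\cdot-\ell\tg/2)\big)$, we also have
\[
|\partial_\tg u|\le C/\ell,\qquad\|\partial_\tg u\|_2\le C\|S\|_2/\ell .
\]
Integrate by parts, and use $|w|\le C\ell(\sqrt D+D)$ together with \eqref{eq:depth}:
\[
\|S\|_2^2=\int D\,\partial_\nn u-\int w\,\partial_\tg u\le CR^2g+CR\sqrt g\,\|S\|_2 .
\]
Hence $\|S\|_2^2\le CR^2g$. On the other hand, if $|\xi|\le C_1$ and $|\arg\xi-\theta|\le\delta$, then $|\ell\,\xi\cdot\tg|\le1$, so $\widehat\kappa(\xi)=\int e^{-\ii\xi\cdot x}d\kappa\ge1/2$. By \eqref{eq:mass}, $\|S\|_2^2\ge cR^2\sigma_i([\theta-\delta,\theta+\delta])$. Therefore
\[
h_i(\theta)-h_{i+1}(\theta)\ge c\,\sigma_i([\theta-\delta,\theta+\delta]).
\]

Proposition \ref{prop:convex} now gives $A\ge cN^{2/3}$, that is, $A(2\lambda^m)\ge cm^{k-1}(m/\ln m)^{2/3}$. Lemma \ref{lem:dual}(b) yields (iii). \qed

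\section{Examples}

This section proves Theorem \ref{sharp}.

\subsection{Reduction to star-shaped domains}
Jones \cite[Theorem 2]{Jon} proved that there is an absolute constant $M_0$ with the following property. Call
\[
\Omega=\{z_0+se^{\ii\theta}\mid0\le s\le r\varrho(\theta)\}
\]
a \emph{cell of size $r$} if $\varrho$ is $M_0$-Lipschitz on the circle and $(1+M_0)^{-1}\le\varrho\le1$. Then the interior of any rectifiable Jordan curve $\Gamma$ is, up to a null set, a countable union of cells with disjoint interiors and total perimeter at most $M_0|\Gamma|$.

\begin{lem}\label{lem:cells}
Let $R$ be large. If $|f(\Omega)|\le Br$ for all cells of size $r\in[1,R]$, then $K_f(cR)\le C(1+B)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:dual}(a) and the boundedness of $F$, we have $|\int_\Omega F|\le C(1+B)r$ for all cells of size $r\le R$. Jones's theorem then gives $|\int_\Delta F|\le C(1+B)|\Gamma|$ for smooth Jordan curves in a ball of radius $cR$. The coarea formula gives $A(cR)\le C(1+B)$, and Lemma \ref{lem:dual}(b) applies.
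\end{proof}

Parametrize the boundary of a cell by $\gamma:\R/r\Z\to\partial\Omega$, proportionally to $\theta$. This map is bi-Lipschitz with absolute constants. For $i\ge1$, let $\gamma_i$ be the polygon that interpolates $\gamma$ at the multiples of $2^{-i}r$. Let $\EE$ denote the mean over $[0,r]$, and put $d_i=|\gamma_{i+1}'-\gamma_i'|$. The derivatives $\gamma_i'$ form the dyadic martingale of $\gamma'$, so
\begin{equation}\label{eq:mart}
c\le|\gamma_i'|\le C,\qquad\sum_i\EE\,d_i^2\le C .
\end{equation}
Over a dyadic interval $I$ of length $2^{-i}r$, the function $d_i$ is constant, and $\gamma_i$ and $\gamma_{i+1}$ enclose a triangle $\triangle_I$. It has base $\gamma_i(I)$, diameter at most $C|I|$ and height at most $|I|d_i$. If $\operatorname{ind}\gamma_i$ denotes the winding number, then in $L^1$
\begin{equation}\label{eq:tri}
1_\Omega=\operatorname{ind}\gamma_i+\sum_{|I|\le2^{-i}r}\pm1_{\triangle_I}.
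\end{equation}

The next lemma says that the boundary of a cell cannot follow many waves whose directions rotate with the scale.

\begin{lem}\label{lem:waves}
Let $\beta,\zeta\in\mathbb C$ with $|\beta|\ge2$ and $\zeta\ne0$, and let $\xi_j=\bar\beta^{-j}\zeta$. Suppose that $|\frac{\arg\beta}{2\pi}-\frac aq|\le q^{-2}$, where $a$ and $q\ge2$ are coprime. Then, for every cell $\Omega$ of size $r$,
\[
\sum_{j=1}^{q^3}|\xi_j|\,\Big|\int_\Omega e^{\ii\xi_j\cdot x}dx\Big|\le Crq^2\ln q,
\]
with $C$ absolute.
\end{lem}

\begin{proof}
Each term is at most $C\min(r,r^2|\xi_j|)$, so those with $r|\xi_j|\le2q$ contribute $O(r\ln q)$. For the other $j$, define $i(j)\ge1$ by $q<2^{-i(j)}r|\xi_j|\le2q$. This is a strictly decreasing function of $j$. For $s\ge0$, define functions on $[0,r]$ by
\[
\phi_{j,s}=|\cos\angle(\xi_j,\gamma'_{i(j)+s})|,\qquad u_{j,s}=\min(2^{-s}q,\,1/\phi_{j,s}).
\]
Apply \eqref{eq:tri} with $i=i(j)$. By Stokes' theorem, the side of $\gamma_{i(j)}$ over $I$ contributes at most $C|I|u_{j,0}/q$ to the $j$-th term. A triangle $\triangle_I$ of generation $i(j)+s$ contributes at most $C|I|d_{i(j)+s}u_{j,s}$, as one sees by integrating parallel to its base. By Cauchy--Schwarz and \eqref{eq:mart}, the sum over $j$ is at most
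\begin{equation}\label{eq:waves}
\frac{Cr}q\,\EE\sum_ju_{j,0}+Cr\sum_{s\ge0}\Big(\EE\sum_ju_{j,s}^2\Big)^{1/2}.
\end{equation}

Fix $s$, and split the indices $j$ into at most $q^2$ blocks of at most $q$ consecutive values. Let $o_X$ be the oscillation of $\gamma'_{i(j)+s}$ as $j$ runs through the block $X$. Doob's inequality and \eqref{eq:mart} give $\sum_X\EE\,o_X^2\le C$, so $\sum_X\EE\,o_X\le Cq$. An arc of length $x\ge1/q$ contains $\arg\xi_j$ for at most $Cqx$ indices of a block. Hence $\phi_{j,s}\le x$ for at most $Cq(x+o_X)$ indices $j\in X$, and
\[
\EE\,\#\{j\mid\phi_{j,s}\le x\}\le Cq^3x\qquad(x\ge1/q).
\]
It follows that $\EE\sum_ju_{j,0}\le Cq^3\ln q$ and $\EE\sum_ju_{j,s}^2\le C2^{-s}q^4$. Insert these bounds in \eqref{eq:waves}.
\end{proof}

\subsection{Two-colored Gosper islands}
Let $\varpi=e^{\ii\pi/3}$, $\Lambda=\Z[\varpi]$ and $\beta_0=2+\varpi$. The Gosper island is the compact set $p$ with $\beta_0p=p+\{0,\pm1,\pm\varpi,\pm\varpi^2\}$. It is a topological disk with $0$ in its interior, and its translates by $\Lambda$ tile the plane \cite{Man,BW}. The number $\beta_0/\bar\beta_0$ has trace $11/7$, so it is not a root of unity and $\arg\beta_0/\pi$ is irrational.

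For a large integer $N$, put $\beta=\beta_0^{4N}$, $b=7^N$ and $\lambda=|\beta|=b^2$. Then $\beta p=p+\mathcal D$, where $\mathcal D$ is a set of representatives of $\Lambda/\beta\Lambda$. The block
\[
H=\{x+y\varpi\mid x,y\in\{1,\dots,b\}\}
\]
has $\lambda$ elements. For large $N$ we have $H+p\subset\inte\beta p$, so $H\subset\mathcal D$. Choose signs $\epsilon(d)=\pm1$, $d\in\mathcal D\setminus H$, with sum zero.

Take two copies of $p$, colored $+1$ and $-1$. In the subdivision of $\beta p$, the tile $p+d$ inherits the color of its parent if $d\in H$, and gets the color $\epsilon(d)$ otherwise. Rotating by $-\arg\beta$ gives a primitive rule with dilation factor $\lambda$, for the group of direct isometries. All tiles of a legal tiling have the same orientation. Let $f$ be the color. Then $Tf=\lambda f$, the eigenvalues are $\lambda^2$ and $\lambda$, and $f_1=f/2$.

Write $H_0=\{0\}$ and $H_j=H+\beta H+\dots+\beta^{j-1}H$, and take $c(p)=0$. On $p$, the measures $\Phi_f^j$ for the two colors differ by $2\lambda^{-j}\sum_{h\in H_j}\delta_{\beta^{-j}h}$. For $j\ge1$ this is a positive measure of mass $2$ on the compact set $\beta^{-1}(H+p)\subset\inte p$. Hence $\Phi_f\ne0$, and $K_f$ is unbounded.

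We now bound $f(\Omega)$ for a cell of size $r\in[1,\lambda^m]$, where $m=q^3$ and $q$ is a large denominator of a convergent of $\arg\beta/2\pi$. In this computation $C$ is absolute and $C_\lambda$ may depend on the rule. Let $J$ be the least integer with $\lambda^J\ge m^4$.

Give $p+z$ the color $\epsilon(d)$, where $d$ is the lowest digit of $z$ in base $\beta$ that is not in $H$. Since $0\notin H$, this defines a legal tiling. We have $f(\Omega)=\sum_{j\ge0}\mu_j(\Omega)+O(r)$, where
\[
\mu_j=\sum_{h\in H_j}\ \sum_{d\in\mathcal D\setminus H}\ \sum_{z\in\Lambda}\epsilon(d)\,\delta_{h+\beta^jd+\beta^{j+1}z}.
\]
Call $H_j+\beta^jz$ the \emph{$j$-cluster} with center $\beta^jz$. It has $\lambda^j$ points, all within $\lambda^j$ of the center. The measure $\sum_{j'\ge j}|\mu_{j'}|$ counts the points of the $j$-clusters, so the levels with $\lambda^j\ge r$ contribute at most $C_\lambda r$ in total. On each $(j+1)$-tile, $\mu_j$ has mass zero and variation at most $\lambda^{j+2}$, so every other level contributes at most $C_\lambda r$. We use this for $j<J$. There remain the levels with $j\ge J$ and $\lambda^j<r$.

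\emph{Smoothing.} Fix such a level $j$. For $s\le j$, let $n_s$ count the $s$-clusters that lie in a $j$-cluster and have their center within $2\lambda^s$ of $\partial\Omega$. Then $n_j\le Cr\lambda^{-j}$. The centers of the $s$-clusters in an $(s+1)$-cluster are $\lambda^s$-separated and lie within $2b\lambda^s$ of its center. So the parent of a counted cluster is counted. As $\gamma$ is bi-Lipschitz, each parent has at most $C_2b$ counted children, with $C_2$ absolute. Take $N$ so large that $b\ge C_2^2$. Then
\[
\Big|\mu_j(\Omega)-\int_\Omega\mu_j*\eta_{j-J}\Big|\le\lambda^{j-J}n_{j-J}\le Cr(C_2/b)^J\le Cr\lambda^{-J/4}\le Cr/m .
\]
These errors add up to at most $Cr$.

\emph{Fourier series.} Let $\Lambda^*=\{\zeta\mid\zeta\cdot\Lambda\subset2\pi\Z\}$, and put
\[
P(\xi)=\frac1\lambda\Big|\sum_{h\in H}e^{\ii\xi\cdot h}\Big|\le1,\qquad P_s(\zeta)=\prod_{i=2}^{s+1}P(\bar\beta^{-i}\zeta).
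\]
The measure $\mu_j$ is periodic with mean zero. Its frequencies are $\xi=\bar\beta^{-j-1}\zeta$, with $\zeta\in\Lambda^*\setminus\{0\}$, and the coefficient at $\xi$ is at most $C\lambda^{-j}P_j(\zeta)\le C_\lambda|\xi|P_J(\zeta)/|\zeta|$. Smoothing multiplies it by $\widehat\eta(\lambda^{-J-1}\zeta)$. Lemma \ref{lem:waves}, applied to each $\zeta$, gives
\[
\sum_j\Big|\int_\Omega\mu_j*\eta_{j-J}\Big|\le C_\lambda\,\Sigma\,rq^2\ln q,\qquad
\Sigma=\sum_{\zeta\ne0}\frac{P_J(\zeta)}{|\zeta|}\,|\widehat\eta(\lambda^{-J-1}\zeta)| .
\]

We estimate $\Sigma$ one digit at a time, as is customary for sets with restricted digits (compare \cite{May}). The function $P$ is a product of two normalized Dirichlet kernels of length $b$. So if $\mathbb C/\Lambda^*$ is cut into a $b\times b$ grid, the suprema of $P$ on the boxes add up to at most $C\ln^2\lambda$. Each box contains at most $C\lambda$ points of any translate of $\bar\beta^{-1}\Lambda^*$. Hence, for every $\xi$,
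\[
\sum_{\zeta''\in\Lambda^*/\bar\beta\Lambda^*}P(\xi+\bar\beta^{-1}\zeta'')\le\lambda\Theta,\qquad\Theta:=C\ln^2\lambda .
\]
The function $P_s$ is periodic modulo $\bar\beta^{s+1}\Lambda^*$, and
\[
P_s(\zeta'+\bar\beta^s\zeta'')=P_{s-1}(\zeta')\,P(\bar\beta^{-s-1}\zeta'+\bar\beta^{-1}\zeta'').
\]
By induction, the sum of $P_s$ over $\Lambda^*/\bar\beta^{s+1}\Lambda^*$ is at most $\lambda^{s+2}\Theta^s$. For $s\le J$ we have $P_J\le P_s$, so the range $\lambda^s<|\zeta|\le\lambda^{s+1}$ contributes at most $C_\lambda\Theta^s$ to $\Sigma$. By the rapid decay of $\widehat\eta$, the range $|\zeta|>\lambda^{J+1}$ contributes at most $C_\lambda\Theta^J$. Thus $\Sigma\le C_\lambda\Theta^J\le C_\lambda m^{4\log_\lambda\Theta}$.

Choose $N$ so large that $4\log_\lambda\Theta\le\varepsilon/2$. Collecting the estimates,
\[
|f(\Omega)|\le C_\lambda\,r\,m^{2/3+\varepsilon/2}\ln m .
\]
By Lemma \ref{lem:cells}, $K_f(L)\le(\ln L)^{2/3+\varepsilon}$ for $L=c\lambda^m$ and all large $q$ as above. This proves Theorem \ref{sharp}(i).

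\subsection{A substitution of squares}
Color unit squares by triples $(a,b,c)\in\{\pm1\}^3$, and substitute
\[
(a,b,c)\longmapsto\begin{array}{|c|c|}\hline(bc,b,-1)&(-bc,-b,-1)\\\hline(a,b,1)&(a,-b,1)\\\hline\end{array}\ .
\]
All colors appear after three steps. Regard weights as polynomials in $a,b,c$. Then $T1=4$ and $Ta=T(ac)=2a$, while $T^2$ annihilates the other five monomials. So the non-zero eigenvalues are $4$ and $2$, both simple. If $p_1$ has color $(1,1,1)$, then $f_1-a/4\in E^-$. It therefore suffices to treat $f=a$.

Let $\vartheta$ be the Thue--Morse sequence, given by $\vartheta(0)=1$ and $\vartheta(2x)=-\vartheta(2x+1)=\vartheta(x)$, and put $\vartheta(x)=\vartheta(\lfloor x\rfloor)$ for real $x\ge0$. For integers $x\ge0$ and $y=2^j(2y'+1)\ge1$, give the square with lower left corner $(x,y)$ the color
\[
\big((-1)^{y'}\vartheta(x/2^j),\ \vartheta(x),\ (-1)^y\big).
\]
The block $[0,2^l]\times[2^l,2^{l+1}]$ is then a supertile, and every finite patch reappears in it, shifted up by $2^l$, once $l$ is large. So the patches of this quadrant are exactly those of legal tilings. Let $w$ be the $4$-periodic function equal to $-1/2$ on $[-1,1)$ and to $1/2$ on $[1,3)$. The squares of column $x$ with $1\le y\le Y$ have total weight
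\begin{equation}\label{eq:column}
\sum_{j\ge0}\vartheta(x/2^j)\big(w(Y/2^j)+\tfrac12\big).
\end{equation}

\emph{Lower bound.} Let $J\ge2$, $N=2^J$ and $m=NJ$. On $[0,2^m)$ define $Y_N=2^m$, and then $Y_{i-1}=Y_i\pm2^{(i-1)J}$ for $i=N,\dots,1$. Inductively, $Y_i$ is an odd multiple of $2^{iJ}$. Since $w$ changes sign at the odd integers, we can choose the sign at each $x$ so that
\[
w(Y_{i-1}(x)/2^{iJ})=\tfrac12\vartheta(x/2^{iJ}).
\]
Then $Y_{i-1}$ is constant on dyadic intervals of length $2^{iJ}$. The total variation of $Y_0$ is at most $2N2^{m-J}=2^{m+1}$. So the squares with $0\le x<2^m$ and $1\le y\le Y_0(x)$ form a Jordan domain $\Delta$ with $\Ll(\partial\Delta)\le C2^m$.

Since $|Y_0-Y_i|<2^{iJ}$, we have $w(Y_0/2^j)=w(Y_i/2^j)$ for $j>iJ$. Sum \eqref{eq:column} over $x$, with $Y=Y_0(x)$. Each of the indices $j=J,2J,\dots,NJ$ contributes at least $2^{m-1}$. For any other $j\le m$, the function $w(Y_0/2^j)$ is constant on dyadic intervals of length $2^{j+1}$, where $\vartheta(x/2^j)$ has mean zero. The terms with $j>m$ vanish. Hence $f(\Delta)\ge N2^{m-1}$ and $K_f(C2^m)\ge cm/\ln m$. Consecutive values of $m=J2^J$ have bounded ratio, so the lower bound holds for all large $L$.

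\emph{Upper bound.} Let $\Omega$ be a cell of size $r\in[1,2^m]$ in the quadrant, with $m$ large. After a small vertical shift, which changes $f(\Omega)$ by $O(r)$, its boundary meets the lines $y\in\Z$ in a set of zero length. Up to $O(r)$, $f(\Omega)$ is the mass given to $\Omega$ by $\sum_j\partial_y[\vartheta(x/2^j)w(y/2^j)]$. The terms with $2^j>r$ live on horizontal lines more than $r$ apart and contribute $O(r)$. By Stokes' theorem,
\[
f(\Omega)=-\sum_{1\le2^j\le r}\oint_{\partial\Omega}\vartheta(x/2^j)\,w(y/2^j)\,dx+O(r).
\]
Choose $J$ with $2^J\asymp m^{1/40}$, and write $w=w_1+w_2$, where $w_1$ is a mollification of $w$ at scale $2^{-J}$. Then $|w_2|\le1$, and $w_2$ vanishes at distance more than $2^{-J}$ from the odd integers. For fixed $y$, the indices $j$ with $w_2(y/2^j)\ne0$ are therefore at least $J$ apart. So $w_2$ contributes $O(rm/\ln m)$.

Both $\|w_1'\|_\infty$ and the $\ell^1$ norm of the Fourier coefficients of $w_1$ are $O(2^J)$. Let $\ell=m^{1/4}$. The $O(\ln m)$ indices with $2^j\ell>r/2$ contribute $O(r)$ each. For the others, apply \eqref{eq:tri} with the integer $i=i(j)$ defined by $2^j\ell\le2^{-i}r<2^{j+1}\ell$. The integrand on the triangles is $O(2^{J-j})$, so by \eqref{eq:mart} they contribute at most
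\[
Cr2^J\ell\sum_j\sum_{s\ge0}2^{-s}\,\EE\,d_{i(j)+s}\le Cr2^J\ell\sqrt m .
\]
For the sides of the polygons we use Gelfond's bound $|\sum_{x<2^s}\vartheta(x)e^{\ii\xi x}|\le C3^{s/2}$, which is uniform in $\xi\in\R$ \cite{Gel}. Splitting an interval $I\subset[0,\infty)$ into dyadic blocks, it gives $|\int_I\vartheta(x)e^{\ii\xi x}dx|\le C|I|^{4/5}$. Along a non-vertical side, $y$ is an affine function of $x$. Expanding $w_1$ in its Fourier series, we see that a side of $\gamma_{i(j)}$ contributes at most $C2^J2^j\ell^{4/5}$. Summing over sides and over $j$ gives $Cr2^Jm\ell^{-1/5}$.

Altogether $w_1$ contributes $O(rm^{39/40})$, so $|f(\Omega)|\le Crm/\ln m$. Lemma \ref{lem:cells} completes the proof of Theorem \ref{sharp}(ii).

\end{document}
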